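\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Optimal Poincar\'e constants with variable curvature]{The optimal self-improvement of the Bakry-Emery criterion for Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

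\begin{abstract}
Cattiaux, Fathi and Guillin bounded the Poincar\'e constant of a measure on $\R^n$ with a variable curvature bound $\rho$ in terms of the infimum of $\rho$, its mean, and its oscillation or Lipschitz constant. We find the best possible bound for these data. It is the Poincar\'e constant of an explicit measure on the line, and it stays finite when $\inf\rho=0$. We deduce that a log-concave measure $\mu$ satisfies $C_P(\mu)\le 2\pi/\mathbb E\min(\rho(X),\rho(Y))$, where $X,Y$ are independent with law $\mu$, and that $2\pi$ is sharp. Up to a constant, the harmonic mean in Veysseire's inequality can therefore be replaced by any power mean of order less than $1/2$, and not by the one of order $1/2$.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout the paper $\mu(dx)=e^{-V(x)}dx$ is a probability measure on $\R^n$ with $V:\R^n\to\R$ convex. We write $\mu(f)=\int f\,d\mu$ and $L=\Delta-\nabla V\cdot\nabla$.

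\begin{definition}
The Poincar\'e constant $C_P(\mu)$ is the smallest $C$ such that
$$\Var_\mu(f)\le C\,\mu(|\nabla f|^2)$$
for all $f\in C_c^\infty(\R^n)$, or equivalently for all $f\in H^1(\mu)$. A locally integrable function $\rho\ge0$ is a \emph{curvature bound} for $\mu$ if $\Hess V\ge\rho\,\mathrm{Id}$ in the sense of distributions.
\end{definition}

The Bakry-Emery criterion (see \cite{BGL}) gives $1/C_P(\mu)\ge\inf\rho$. It only sees the worst point of the space, and one would like to know how much is gained when $\rho$ is larger on average. Suppose that
\begin{equation}\label{eqdata}
a\le\rho\le b,\qquad \|\rho\|_{\Lip}\le K,\qquad \mu(\rho)\ge m ,
\end{equation}
where $b=\infty$ or $K=\infty$ means that the corresponding condition is absent. The main theorem of Cattiaux, Fathi and Guillin \cite[Theorems 1.5 and 5.3]{CFG} says that, for $V$ of class $C^2$, $a>0$ and $d=m-a>0$,
\begin{equation}\label{eqCFG}
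\frac1{C_P(\mu)}\ge a+\varepsilon',\qquad \varepsilon'=d+B-\sqrt{(d+B)^2-d^2},
\end{equation}
where $B$ is either $(b-a)^2/a$ or $4K^2/a^2$. Their proof relies on deviation inequalities for additive functionals, and the gain $\varepsilon'$ disappears as $a\to0$. Our aim is to replace \eqref{eqCFG} by the best bound that \eqref{eqdata} allows.
\medskip

The other closely related result is Veysseire's harmonic mean bound
\begin{equation}\label{eqVey}
C_P(\mu)\le\mu(1/\rho),
\end{equation}
proved on compact manifolds in \cite{Vey10,Vey11}; see \cite{ABJ} for $\R^n$. To our knowledge it is the best dimension-free estimate available in terms of the law of $\rho$. We will see in Section \ref{seccompare} that it already implies the first form of \eqref{eqCFG}. It gives nothing when $\rho$ vanishes on a set of positive measure.

Several other lines of work use different data. Spectral gap estimates under integral Ricci bounds \cite{Aub,RST} depend on the dimension and need a small curvature deficit. Klartag's inequality $C_P(\mu)^2\le\|\Cov(\mu)\|_{op}/a$ \cite{Kla} involves the covariance matrix. So does the Kannan-Lov\'asz-Simonovits conjecture $C_P(\mu)\le C\|\Cov(\mu)\|_{op}$, for which proofs have just appeared \cite{BKL,BK}; we shall not use them. Finally, for a \emph{constant} curvature bound, sharp comparison with one-dimensional models is classical, see \cite{PW,BQ,Mil}.
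\medskip

Let us describe our approach. As in \cite{CFG}, the object we really estimate is the decay rate of the Feynman-Kac semi-group $e^{t(L-\rho)}$, that is
\begin{equation}\label{eqlambda}
\lambda(\mu,\rho)=\inf\left\{\frac{\mu(|\nabla h|^2+\rho h^2)}{\mu(h^2)}\ ;\ h\in C_c^\infty(\R^n),\ h\ne0\right\}.
\end{equation}
It is known to be a lower bound for $1/C_P(\mu)$, see e.g. \cite{DNS,BJ,ABJ}. Unlike the Poincar\'e inequality, \eqref{eqlambda} involves no centering of the test function. The one constraint that the localization lemma of Lov\'asz and Simonovits \cite{LS} can preserve is thus available for the mean of $\rho$. This leads to a problem on the line, where most of the work takes place. We show that the spectral gap lies below its tangents when it is viewed as a function of the curvature written in quantile coordinates, and that at a minimizer the tangent is given by a monotone weight. The worst measure is then the one that pushes its curvature as far as possible to one side.

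\begin{definition}\label{defmodel}
We call $(a,b,K,m)$ \emph{admissible} if $0\le a<m<b\le\infty$, $0<K\le\infty$, and at least one of $b,K$ is finite. In this case let
$$\kappa(x)=a\quad(x\le0),\qquad \kappa(x)=\min(b,a+Kx)\quad(x>0),$$
and let $U''=\kappa$, $U(0)=U'(0)=0$. The \emph{model} $\mu_*$ is the probability measure on $\R$ with density proportional to $e^{\tau x-U(x)}$, where $\tau$ is the unique number such that $\mu_*(\kappa)=m$. We denote by $\Lambda(a,b,K,m)$ the bottom of the spectrum in $\mathbb L^2(dx)$ of
\begin{equation}\label{eqmodelop}
-\frac{d^2}{dx^2}+\frac14\,(U'-\tau)^2+\frac12\,\kappa .
\end{equation}
\end{definition}

For $K=\infty$ the model consists of two Gaussian pieces, the left one becoming exponential if $a=0$. Here is our main result.

\begin{theorem}\label{thmmain}
Let $(a,b,K,m)$ be admissible. If $\mu$ has a curvature bound $\rho$ satisfying \eqref{eqdata}, then $\lambda(\mu,\rho)\ge\Lambda(a,b,K,m)$ and
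$$C_P(\mu)\le C_P(\mu_*)=\frac1{\Lambda(a,b,K,m)} .$$
For every $n$ and all admissible parameters this bound on $C_P(\mu)$ is the best possible, even among smooth potentials.
\end{theorem}

From it we derive a bound in closed form, which requires neither boundedness nor regularity of $\rho$. Put
$$\cG(\mu,\rho)=\iint\min(\rho(x),\rho(y))\,\mu(dx)\mu(dy)=\int_0^\infty\mu(\rho>t)^2\,dt .$$

\begin{theorem}\label{thmmin}
If $\rho\ge a\ge0$ is a curvature bound for $\mu$, then
\begin{equation}\label{eqmin}
\frac1{C_P(\mu)}\ge a+\frac1{2\pi}\int_a^\infty\mu(\rho>t)^2\,dt .
\end{equation}
In particular $C_P(\mu)\le2\pi/\cG(\mu,\rho)$, and $2\pi$ cannot be lowered. Conversely, for every probability distribution with compact support in $(0,\infty)$ there is a measure $\nu=e^{-W}dx$ on $\R$ under which $W''$ has this distribution and for which $C_P(\nu)\ge1/(3\,\cG(\nu,W''))$.
\end{theorem}

So $\cG$ captures, within a factor $6\pi$, the best bound on $C_P(\mu)$ that the law of $\rho$ can provide. By the Cauchy-Schwarz inequality, with $\rho_0=\inf\rho\ge0$, \eqref{eqmin} also gives
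\begin{equation}\label{eqosc}
\frac1{C_P(\mu)}\ge\rho_0+\frac{(\mu(\rho)-\rho_0)^2}{2\pi\,\Osc(\rho)} .
\end{equation}
\medskip

Section \ref{secreduc} reduces the problem to the line. Section \ref{secweight} constructs the weight mentioned above, and Section \ref{secproof} proves Theorem \ref{thmmain}. Theorem \ref{thmmin} and its consequences are in Section \ref{secapplis}. The last section compares the results with \eqref{eqCFG} and \eqref{eqVey}.

\section{Reduction to dimension one.}\label{secreduc}

\subsection{The Feynman-Kac rate and the models.}

A probability measure $\nu=e^{-W}dx$ on $\R$ will be called \emph{tame} if $W$ is convex, $W'$ is locally Lipschitz, and for some $C$
\begin{equation}\label{eqtame}
|W'(x)|\le C\,(1+|x|)\,(1+W''(x))\quad\text{a.e.}
\end{equation}
The models are tame, and so is any log-concave $\nu$ with $W''$ bounded. We put $\lambda(\nu)=\lambda(\nu,W'')$. By truncation and smoothing, every locally Lipschitz $h\in\mathbb L^2(\nu)$ may be used as a test function for $\lambda(\nu)$. The substitution $h=ue^{W/2}$ gives
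\begin{equation}\label{eqschro}
\lambda(\nu)=\inf\left\{\int u'^2+\Big(\frac{W'^2}4+\frac{W''}2\Big)u^2\,dx\ ;\ u\in H^1(\R),\ \int u^2dx=1\right\}.
\end{equation}

The next lemma is known (see \cite{BJ,ABJ}). We recall its short proof.

\begin{lemma}\label{lemFK}
\begin{enumerate}
\item If $V$ is smooth, then $1/C_P(\mu)\ge\lambda(\mu,\rho)$.
\item If $\nu$ is tame, then $1/C_P(\nu)=\lambda(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi\in C_c^\infty$. Bochner's formula, and \eqref{eqlambda} applied to each $\partial_i\xi$, give
$$\mu((L\xi)^2)\ge\mu(\|\Hess\xi\|_{HS}^2+\rho|\nabla\xi|^2)\ge\lambda(\mu,\rho)\,\mu(|\nabla\xi|^2).$$
Hence $\lambda(\mu,\rho)\,\mu(fL\xi)^2\le\mu(|\nabla f|^2)\,\mu((L\xi)^2)$. We conclude because $L(C_c^\infty)$ is dense among the centered functions of $\mathbb L^2(\mu)$ \cite[Lemma 3]{CFM}.

(2) For $h\in C_c^1$ let $w=h'-W'h$. Then $\nu(w^2)=\nu(h'^2+W''h^2)$ and $\nu(fw)=-\nu(f'h)$. A function orthogonal to all such $w$ has zero distributional derivative, so they are dense among centered functions, and $1/C_P(\nu)\ge\lambda(\nu)$ as before. If instead $f$ is a primitive of $h$, we get $\nu(h^2)^2=\nu(fw)^2\le C_P(\nu)\,\nu(h^2)\,\nu(w^2)$, which is the reverse inequality.
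\end{proof}

\begin{lemma}\label{lemmodel}
The model is well defined, $\Lambda(a,b,K,m)=\lambda(\mu_*)=1/C_P(\mu_*)$, and $\Lambda$ is continuous in $m$.
\end{lemma}

\begin{proof}
The probability measure $\mu_\tau\propto e^{\tau x-U}dx$ exists for all real $\tau$ if $a>0$, and for $\tau>0$ if $a=0$. The derivative of $\tau\mapsto\mu_\tau(\kappa)$ is $\Cov_{\mu_\tau}(x,\kappa)>0$. As $\tau\to+\infty$ the mass escapes to $+\infty$ and $\mu_\tau(\kappa)\to b$. At the other end of the range, $\int(\kappa-a)e^{\tau x-U}dx$ stays bounded while the normalizing constant tends to infinity, so $\mu_\tau(\kappa)\to a$. Thus $\tau$ is a well defined continuous function of $m\in(a,b)$. The equalities follow from \eqref{eqschro} and Lemma \ref{lemFK}. By the triangle inequality in $\mathbb L^2$, the square root of the integral in \eqref{eqschro} is $\frac12$-Lipschitz in $\tau$ for each $u$, and hence so is $\sqrt\Lambda$.
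\end{proof}

\subsection{Quantile coordinates.}

Let $\nu$ be tame, with distribution function $F$. We regard functions of $x\in\R$ as functions of $v=F(x)\in(0,1)$ and keep the same name for them. A prime denotes $d/dx$ and a dot denotes $d/dv$. Following Bobkov \cite{Bob}, let $I_\nu=e^{-W}\circ F^{-1}$, and let $k_\nu=W''\circ F^{-1}$. Then $\nu$ becomes the Lebesgue measure, and
\begin{equation}\label{eqquant}
h'=I_\nu\dot h,\qquad Lh=\frac d{dv}(I_\nu^2\dot h),\qquad -I_\nu\ddot I_\nu=k_\nu,\qquad I_\nu(0^+)=I_\nu(1^-)=0 .
\end{equation}
We need to go back from $k_\nu$ to $\nu$. The boundary value problem involved is classical \cite{Tal}. Below, $\varphi$ and $\Phi$ are the standard Gaussian density and distribution function, and $\cI=\varphi\circ\Phi^{-1}$, so that $-\cI\ddot\cI=1$.

\begin{lemma}\label{lemprofile}
Let $E$ be a bounded open interval and $k:E\to[a,b]$ be measurable, with $0<a\le b<\infty$.
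\begin{enumerate}
\item There is a positive $J\in C^{1,1}_{loc}(E)$, tending to $0$ at both ends of $E$, with $-J\ddot J=k$. A primitive $y$ of $1/J$ maps $E$ onto $\R$. The image under $y$ of the uniform probability on $E$ is a tame measure $\nu[k]=e^{-W}dx$ with $W''\circ y=k$, and
\begin{equation}\label{eqtest}
\lambda(\nu[k])\int_Eh^2\,dv\le\int_E(J^2\dot h^2+kh^2)\,dv
\end{equation}
for every locally Lipschitz $h\in\mathbb L^2(E)$. If $E=(0,1)$, then $J\le b\,\cI/\sqrt a$.
\item If $\hat J\in C^{1,1}_{loc}(E)$ is positive and $-\hat J\ddot{\hat J}\ge k$, then $J\le\hat J$. If moreover $k$ is locally Lipschitz and $\hat J|\dot k|\le K$, then $W''$ is $K$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translating $v$ and multiplying $v$ and $J$ by the same constant, we may take $E=(0,1)$. Let $G$ be the Dirichlet Green function of $-d^2/dv^2$, so that $\int G(v,u)\cI(u)^{-1}du=\cI(v)$. The concave functions lying between $0$ and $b\,\cI/\sqrt a$ form a compact convex subset of $C[0,1]$. The map
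$$J\mapsto\int_0^1G(\cdot,u)\,\frac{k(u)}{\max(J(u),\sqrt a\,\cI(u))}\,du$$
sends this set continuously into itself, so it has a fixed point $J$ by Schauder's theorem. On a component of $\{J<\sqrt a\,\cI\}$ the function $J-\sqrt a\,\cI$ would be concave and negative, and would vanish at both ends. Hence $J\ge\sqrt a\,\cI$ and $-J\ddot J=k$.

Since $1/\cI$ is not integrable at either end, $y$ is onto. We have $e^{-W}\circ y=J$, whence $W'\circ y=-\dot J$ and $W''\circ y=k$. Inequality \eqref{eqtest} is the definition of $\lambda$ written in the variable $v$.

(2) On a component of $\{J>\hat J\}$ we would have $\ddot J-\ddot{\hat J}\ge k(1/\hat J-1/J)\ge0$. Then $J-\hat J$ would be convex and positive, with limit $0$ at both ends, which is impossible. Finally $|W'''|\circ y=J|\dot k|\le\hat J|\dot k|$.
\end{proof}

\subsection{Localization.}

For $0<a\le b<\infty$ and $K<\infty$, let $\cR(a,b,K)$ be the set of probability measures $\nu=e^{-W}dx$ on $\R$ such that $W''$ is $K$-Lipschitz with values in $[a,b]$. A measure belonging to one of these sets is called \emph{regular}.

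We use the localization lemma in the following form \cite{LS}, \cite[Theorem 2.1]{KLS}. If $f_1,f_2$ are continuous integrable functions on $\R^n$ with positive integrals, then there are points $p,q\in\R^n$ and an affine function $\ell:[0,1]\to[0,\infty)$ such that
\begin{equation}\label{eqLS}
\int_0^1f_i((1-t)p+tq)\,\ell(t)^{n-1}dt>0,\qquad i=1,2 .
\end{equation}

\begin{proposition}\label{proploc}
Assume that $V$ is smooth and that the curvature bound $\rho$ is $K$-Lipschitz, $K<\infty$, with values in $[a,b]\subset(0,\infty)$. Let $\Psi$ be continuous on $[a,b]$, and let $c<\mu(\Psi(\rho))$ and $\theta>\lambda(\mu,\rho)$. Then some $\nu\in\cR(a,b,K)$ satisfies $\nu(\Psi(W''))>c$ and $\lambda(\nu)<\theta$.
\end{proposition}

\begin{proof}
Choose $h\in C_c^\infty$ whose quotient in \eqref{eqlambda} is less than $\theta$, and apply \eqref{eqLS} to
$$f_1=(\Psi(\rho)-c)\,e^{-V},\qquad f_2=\big((\theta-\rho)h^2-|\nabla h|^2\big)\,e^{-V}.$$
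If $p=q$, then $\Psi(\rho(p))>c$ and $\rho(p)<\theta$, and we take for $\nu$ a Gaussian measure of variance $1/\rho(p)$.

Otherwise, parametrize the open segment $(p,q)$ by arc length and give it the probability density $e^{-\hat W}$ proportional to $\ell^{n-1}e^{-V}$. As $\log\ell$ is concave, $\hat W''\ge\rho$. Let $\hat J$, $k$ and $h$ be the functions $e^{-\hat W}$, $\rho$ and $h$ written in the quantile coordinate of this density. Then $-\hat J\ddot{\hat J}\ge k$ and $\hat J|\dot k|\le K$, and \eqref{eqLS} implies
$$\int_0^1\Psi(k)\,dv>c,\qquad\int_0^1(\hat J^2\dot h^2+kh^2)\,dv<\theta\int_0^1h^2\,dv .$$
By Lemma \ref{lemprofile}, $\nu=\nu[k]$ has the required properties.
\end{proof}

The smoothness assumptions in this proposition cost nothing.

\begin{lemma}\label{lemapprox}
Let $\rho$ be a curvature bound for $\mu$ with $a\le\rho\le b$, where $0\le a<b\le\infty$. There are measures $\mu_j$ with smooth potentials, and Lipschitz curvature bounds $\rho_j$ for them, such that $\|\rho_j\|_{\Lip}\le\|\rho\|_{\Lip}$, each $\rho_j$ takes its values in a compact subinterval of $[a,b]\cap(0,\infty)$, and
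\begin{gather*}
\limsup\lambda(\mu_j,\rho_j)\le\lambda(\mu,\rho),\qquad
\limsup\lambda(\mu_j,\rho_j)\le\limsup\frac1{C_P(\mu_j)}\le\frac1{C_P(\mu)},\\
\liminf\mu_j(\rho_j)\ge\mu(\rho),\qquad\liminf\cG(\mu_j,\rho_j)\ge\cG(\mu,\rho).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\eta_j$ be a smooth even probability density supported in the ball of radius $1/j$. For large $j$ put
$$V_j=V*\eta_j+\frac{|x|^2}{2j},\qquad\rho_j=\min(\max(\rho,1/j),j)*\eta_j,\qquad\mu_j\propto e^{-V_j}dx .$$
Then $\Hess V_j\ge(\rho*\eta_j+1/j)\,\mathrm{Id}\ge\rho_j\,\mathrm{Id}$. We have $V_j\ge V$ by Jensen's inequality, and $V_j\to V$ locally uniformly, so the normalized densities converge locally uniformly. Also $\rho_j\to\rho$ in $\mathbb L^1_{loc}$, and almost everywhere after extraction. The first line follows by fixing a test function and using Lemma \ref{lemFK}, and the second from Fatou's lemma.
\end{proof}

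\section{A tangent inequality for the spectral gap.}\label{secweight}

The following proposition is the key step. The weight $\omega$ should be thought of as the derivative of $\lambda(\nu)$ with respect to $k_\nu$.

\begin{proposition}\label{propweight}
Let $\nu$ be regular and $k=k_\nu$. There is a positive $C^1$ function $\omega$ on $(0,1)$, equal to $1$ if $k$ is constant, with the following properties.
\begin{enumerate}
\item $1\le\int_0^1\omega\,dv<\infty$ and $\lambda(\nu)=\int_0^1k\,\omega\,dv$.
\item Every tame measure $\tilde\nu$ satisfies $\lambda(\tilde\nu)\le\int_0^1k_{\tilde\nu}\,\omega\,dv$.
\item If $k$ is not constant and $\dot\omega(v_0)=0$, then $\lambda(\nu[k|_E])<\lambda(\nu)$ both for $E=(0,v_0)$ and for $E=(v_0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $k$ is constant then $\lambda(\nu)=k$, and (2) follows from the test function $h=1$. Assume that $k$ is not constant, and write $\lambda=\lambda(\nu)$, $I=I_\nu$. We shall use twice the fact that a $C^1$ function $A$ on $\R$ with $A,A'\in\mathbb L^1(dx)$ tends to $0$ at $\pm\infty$.
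\smallskip

\emph{Step 1: construction of $\omega$.} The potential in \eqref{eqschro} is continuous and grows quadratically. The infimum is therefore attained at a positive $C^2$ function. Returning to $\nu$, we get a positive $g\in C^2\cap H^1(\nu)$ with
$$-Lg+kg=\lambda g,\qquad\nu(g^2)=1 .$$
It is not constant, since $k$ is not. Taking $A=gg'e^{-W}$ we find
\begin{equation}\label{eqfluxg}
(gg'e^{-W})(x)=\int_{-\infty}^x\big(g'^2+(k-\lambda)g^2\big)\,d\nu,\qquad\nu(g'^2+kg^2)=\lambda .
\end{equation}

We next solve $-L\psi+2k\psi=2g'^2$. By the Lax-Milgram theorem there is, for each integer $N$, a solution $\psi_N\in H^1(\nu)$ with right hand side $2\min(g'^2,N)$. It is of class $C^2$, and the weak maximum principle gives $0\le\psi_N\le\psi_{N+1}$. Taking $A=\psi_N'e^{-W}$ we find
$$\tfrac12(\psi_N'e^{-W})(x)=\int_{-\infty}^x\big(k\psi_N-\min(g'^2,N)\big)\,d\nu,\qquad\nu(k\psi_N)=\nu(\min(g'^2,N)).$$
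So $(\psi_N)$ is bounded in $\mathbb L^1(\nu)$ and $(\psi_N')$ is locally uniformly bounded. By monotone convergence, $\psi=\lim\psi_N$ is an integrable $C^2$ function with
\begin{equation}\label{eqfluxpsi}
\tfrac12(\psi'e^{-W})(x)=\int_{-\infty}^x(k\psi-g'^2)\,d\nu,\qquad\nu(k\psi)=\nu(g'^2)>0 .
\end{equation}
The strong maximum principle shows that $\psi>0$ everywhere. We define
$$\omega=g^2+\psi .$$
Adding \eqref{eqfluxg} and \eqref{eqfluxpsi} and passing to the variable $v$, we obtain
\begin{equation}\label{eqflux}
\tfrac12(I^2\dot\omega)(v)=\int_0^v(k\omega-\lambda g^2),\qquad\int_0^1k\omega=\lambda .
\end{equation}
This proves (1).
\smallskip

\emph{Step 2: an identity.} Let $u$ be a $C^{1,1}$ function with compact support in $(0,1)$ and put $\sigma=u/I$. From $-I\ddot I=k$ we get
\begin{equation}\label{eqproduct}
-u\ddot u=k\sigma^2-\sigma\,\frac d{dv}(I^2\dot\sigma),
\end{equation}
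while \eqref{eqfluxpsi} gives $I^2\dot g^2=k\psi-\frac12\frac d{dv}(I^2\dot\psi)$. Combining the two,
$$-u\ddot u\,\psi-u^2\dot g^2-\psi I^2\dot\sigma^2=\frac d{dv}\Big[I^2\big(\tfrac12\sigma^2\dot\psi-\psi\sigma\dot\sigma\big)\Big].$$
Therefore
\begin{equation}\label{eqident}
\int_0^1(-u\ddot u)\,\psi=\int_0^1u^2\dot g^2+\int_0^1\psi I^2\Big(\frac d{dv}\frac uI\Big)^2 .
\end{equation}
\smallskip

\emph{Step 3: proof of (2) and (3).} We treat both cases at once. For (2), let $E=(0,1)$, $J=I_{\tilde\nu}$ and $\tilde k=k_{\tilde\nu}$; we may assume $\int\tilde k\omega<\infty$. For (3), let $\tilde k=k|_E$, $\tilde\nu=\nu[\tilde k]$, and let $J$ be given by Lemma \ref{lemprofile}. In either case denote by $y:E\to\R$ the space variable of $\tilde\nu$, so that $\dot y=1/J$, and by $\tilde L$ its generator.

Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$, put $\chi_N=\chi(y/N)$, and apply \eqref{eqident} to $u=\chi_NJ$. Formula \eqref{eqproduct}, with $J$ in place of $I$, reads
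$$-u\ddot u=\tilde k\chi_N^2-\chi_N\tilde L\chi_N .$$
By \eqref{eqtame}, $|\tilde L\chi_N|\le C(1+\tilde k)$ with $C$ independent of $N$, and $\tilde L\chi_N\to0$ pointwise. Dominated convergence on the left of \eqref{eqident} and Fatou's lemma on the right give
$$\int_EJ^2\dot g^2+R\le\int_E\tilde k\psi,\qquad\text{where } R=\int_E\psi I^2\Big(\frac d{dv}\frac JI\Big)^2\ge0 .$$
Using $g$, as a function of $v$, to test $\lambda(\tilde\nu)$, we conclude that
$$\lambda(\tilde\nu)\int_Eg^2\le\int_E(J^2\dot g^2+\tilde kg^2)\le\int_E\tilde k\omega-R .$$
For $E=(0,1)$ this is (2). In case (3), \eqref{eqflux} shows that $\int_Ek\omega=\lambda\int_Eg^2$ for both choices of $E$. Moreover $J/I$ is positive on $E$ and tends to $0$ at $v_0$. It is thus not constant, so $R>0$ and $\lambda(\tilde\nu)<\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}.}\label{secproof}

\subsection{Minimizers have a monotone weight.}

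The cutting argument below is in the spirit of the bisections of \cite{PW} and of the extreme point approach to localization of Fradelizi and Gu\'edon \cite{FG}.

\begin{proposition}\label{propmono}
Let $\Psi$ be continuous on $[a,b]\subset(0,\infty)$, let $K<\infty$, and assume that
$$\mathcal M=\{\nu\in\cR(a,b,K)\ ;\ \nu(\Psi(W''))\ge c\}$$
is not empty. Then $\lambda$ attains its minimum over $\mathcal M$ at a measure whose weight $\omega$ is non-increasing.
\end{proposition}

\begin{proof}
Take a minimizing sequence $\nu_j=e^{-W_j}dx$, translated so that $W_j'(0)=0$. By Ascoli's theorem we may assume that $W_j''$ converges locally uniformly. Since $ax^2/2\le W_j-W_j(0)\le bx^2/2$, dominated convergence shows that $W_j\to W$ in $C^2_{loc}$ with $\nu=e^{-W}dx\in\mathcal M$. The minimizers $u_j$ in \eqref{eqschro} satisfy
$$\int u_j'^2+\frac{a^2x^2}4\,u_j^2\,dx\le\lambda(\nu_j)\le b .$$
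A subsequence thus converges weakly in $H^1(\R)$, strongly in $\mathbb L^2(dx)$ and almost everywhere. By Fatou's lemma $\lambda(\nu)\le\liminf\lambda(\nu_j)$, so $\nu$ is a minimizer.

If $k=k_\nu$ is constant, then $\omega=1$. Otherwise suppose that $\dot\omega(v_0)=0$ for some $v_0$. On at least one of the intervals $(0,v_0)$, $(v_0,1)$, call it $E$, the average of $\Psi(k)$ is at least $c$. Lemma \ref{lemprofile} (2), with $\hat J=I_\nu|_E$, shows that $\nu[k|_E]\in\mathcal M$. By Proposition \ref{propweight} (3) this contradicts minimality. Hence $\dot\omega$ has a constant sign. The reflection $x\mapsto-x$ preserves $\mathcal M$ and $\lambda$ and changes $v$ into $1-v$, so we can make this sign negative.
\end{proof}

\subsection{Comparing the curvature with that of the model.}

\begin{lemma}\label{lemmajor}
Let $(a,b,K,m)$ be admissible and $k_*=k_{\mu_*}$. Let $\nu$ be regular, with $a\le W''\le b$, $\|W''\|_{\Lip}\le K$ and $\nu(W'')\ge m$. Then
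$$D(v):=\int_0^v(k_\nu-k_*)\ge0\qquad\text{for all }v\in[0,1].$$
\end{lemma}

\begin{proof}
We have $D(0)=0$ and $D(1)\ge0$. The function $D$ is non-decreasing on the initial interval where $k_*=a$, and non-increasing on the final interval, if any, where $k_*=b$. So $D\ge0$ on both. This settles the case $K=\infty$.

Let $K<\infty$ and suppose that $D$ has a negative minimum, at $v_1$. Then $k_\nu(v_1)=k_*(v_1)=c$ for some $c\in(a,b)$. Translate $\nu$ and $\mu_*=e^{-W_*}dx$ so that both have their $v_1$-quantile at $0$. For a potential $Z$ put
$$M(Z)=\int_0^\infty Z''e^{-Z}dx\Big/\int_0^\infty e^{-Z}dx .$$
It is enough to show that $M(W)\le M(W_*)$. Indeed this means $\int_{v_1}^1k_\nu\le\int_{v_1}^1k_*$, which gives the contradiction $D(v_1)\ge D(1)\ge0$.

We now have $W_*''(x)=\min(b,\max(a,c+Kx))$. Hence $W''\ge W_*''$ on $\R_-$ and $W''\le W_*''$ on $\R_+$, and $(W_*-W)'$ is minimal at $0$. If this minimum were positive, $d\nu/d\mu_*=e^{W_*-W}$ would be strictly increasing, which is incompatible with $\nu(\R_+)=\mu_*(\R_+)$. So $s_0:=W'(0)\ge W_*'(0)$. Let
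$$\bar W(x)=W_*(x)+(s_0-W_*'(0))\,x .$$
Since $W_*''$ is non-decreasing and $e^{W_*-\bar W}$ is non-increasing, Chebyshev's correlation inequality gives $M(\bar W)\le M(W_*)$.

It remains to prove $M(W)\le M(\bar W)$. Both $W'$ and $\bar W'$ are increasing bijections from $\R_+$ onto $[s_0,\infty)$. Let $q(s)$ and $\bar q(s)$ be the values of $W''$ and $\bar W''$ at the points where the respective slopes equal $s$. As $q(s_0)=c$ and $\frac d{ds}q^2=2W'''\le2K$,
$$q(s)^2\le\min\big(b^2,\,c^2+2K(s-s_0)\big)=\bar q(s)^2 .$$
Let $x_1,\bar x_1$ be the minimum points of $W,\bar W$ on $\R_+$; both correspond to the slope $s_1=\max(s_0,0)$. Adding constants does not change $M$, so we assume that both minima are $0$. At the point $x$ where $W'(x)=s$,
\begin{equation}\label{eqslope}
W(x)=\int_{s_1}^s\frac{t\,dt}{q(t)},\qquad x-x_1=\int_{s_1}^s\frac{dt}{q(t)},
\end{equation}
and likewise for $\bar W$. In the first integral $t$ has the sign of $s-s_1$, so this integral decreases when $q$ is replaced by $\bar q$. Consequently
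$$\int_0^\infty W''e^{-W}dx=\int_{s_0}^\infty\exp\Big(-\int_{s_1}^s\frac{t\,dt}{q(t)}\Big)ds\le\int_0^\infty\bar W''e^{-\bar W}dx .$$
The second formula in \eqref{eqslope} shows that $x_1\ge\bar x_1$ and that $|W'(x_1+z)|\le|\bar W'(\bar x_1+z)|$ for $z\ge-\bar x_1$. Thus $W(x_1+z)\le\bar W(\bar x_1+z)$ for these $z$, and $\int_0^\infty e^{-W}dx\ge\int_0^\infty e^{-\bar W}dx$. This proves $M(W)\le M(\bar W)$.
\end{proof}

\subsection{End of the proof.}

Let $\rho$ satisfy \eqref{eqdata} and let $(\mu_j,\rho_j)$ be given by Lemma \ref{lemapprox}. Fix $m'\in(a,m)$, take $j$ so large that $\mu_j(\rho_j)>m'$, and let $\theta>\lambda(\mu_j,\rho_j)$. Apply Propositions \ref{proploc} and \ref{propmono} with $\Psi(t)=t$, $c=m'$, and with the bounds and the Lipschitz constant of $\rho_j$. We get a regular measure $\nu$ with a non-increasing weight $\omega$, such that $\lambda(\nu)<\theta$ and $\nu$ satisfies the assumptions of Lemma \ref{lemmajor} for $(a,b,K,m')$.

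Let $k_*$ correspond to the model with these parameters. Since $\omega=\int_0^\infty\mathbf 1_{\{\omega>t\}}dt$ and each set $\{\omega>t\}$ is an initial interval, Lemma \ref{lemmajor} gives $\int k_*\omega\le\int k_\nu\omega$. With Proposition \ref{propweight} we obtain
$$\Lambda(a,b,K,m')\le\int_0^1k_*\,\omega\le\int_0^1k_\nu\,\omega=\lambda(\nu)<\theta .$$
We let $\theta\downarrow\lambda(\mu_j,\rho_j)$, then $j\to\infty$, then $m'\uparrow m$. By Lemmas \ref{lemapprox} and \ref{lemmodel}, both $\lambda(\mu,\rho)$ and $1/C_P(\mu)$ are at least $\Lambda(a,b,K,m)$.

We turn to optimality. For $n=1$ the model gives equality. For general $n$, take $m''\in(m,b)$ and let $\mu$ be the product of the model with mean $m''$ and the Gaussian measure on $\R^{n-1}$ with covariance $N^{-1}\mathrm{Id}$. Then $C_P(\mu)\ge1/\Lambda(a,b,K,m'')$. For large $N$ the curvature bound $\rho(x)=\min(\kappa(x_1),N)$ satisfies \eqref{eqdata} with $\mu(\rho)>m$. The smooth approximations of Lemma \ref{lemapprox} then satisfy \eqref{eqdata} for large $j$, and $\liminf C_P(\mu_j)\ge C_P(\mu)$. Letting $m''\downarrow m$ finishes the proof. \qed

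\begin{remark}\label{remPsi}
The method applies to any single moment of $\rho$. In the setting of Proposition \ref{proploc},
$$\frac1{C_P(\mu)}\ge\inf\Big\{\lambda(\nu[k])\ ;\ k:(0,1)\to[a,b]\text{ non-decreasing},\ \int_0^1\Psi(k)\ge c\Big\}.$$
Indeed, let $\nu$ be the minimizer of Proposition \ref{propmono} and $k$ the non-decreasing rearrangement of $k_\nu$. Then $\lambda(\nu[k])\le\int k\omega\le\int k_\nu\omega=\lambda(\nu)\le\lambda(\mu,\rho)$. \hfill$\diamondsuit$
\end{remark}

\section{Examples and Applications.}\label{secapplis}

\subsection{Two models with vanishing curvature.}\label{subsecmodels}

Dilations show that
$$\Lambda(ta,tb,t^{3/2}K,tm)=t\,\Lambda(a,b,K,m),\qquad t>0.$$
When $a=0$ the potential in \eqref{eqmodelop} equals $\tau^2/4$ on $\R_-$, so that $\Lambda\le\tau^2/4$. Equality often holds.

\begin{lemma}\label{lemexplicit}
For $p\in(0,1)$ let $\tau>0$ solve $p=\tau\Phi(\tau)/(\varphi(\tau)+\tau\Phi(\tau))$. If $\tau\le\sqrt2$, then $\Lambda(0,1,\infty,p)=\tau^2/4$. For every $p$,
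$$\Lambda(0,1,\infty,p)\ge\frac{p^2}{2\pi},$$
and the two sides are equivalent as $p\to0$.
\end{lemma}

\begin{proof}
The integrals of $e^{\tau x-x_+^2/2}$ over $\R_-$ and $\R_+$ are $1/\tau$ and $\Phi(\tau)/\varphi(\tau)$, so $\tau$ is the parameter of the model. The potential in \eqref{eqmodelop} is at least $1/2$ on $\R_+$. Hence
$$\min(\tau^2/4,1/2)\le\Lambda\le\tau^2/4 .$$
The function $\varphi+\tau\Phi-\sqrt{2/\pi}\,\Phi$ vanishes at $\tau=0$, and its derivative $\Phi-\sqrt{2/\pi}\,\varphi$ is at least $1/2-1/\pi>0$ on $\R_+$. Therefore $\tau\ge\sqrt{2/\pi}\,p$, and the ratio of the two sides tends to $1$ as $p\to0$.
\end{proof}

The condition $\tau\le\sqrt2$ covers all $p\le0.89$. The Lipschitz case $a=0$, $b=\infty$, $K=1$ is similar. On $\R_+$ the potential is $\frac{\tau^2}4+\frac x4\big(\frac{x^3}4-\tau x+2\big)$, which is at least $\tau^2/4$ if $\tau\le1$. So $\Lambda=\tau^2/4$ in this range. As $\tau\to0$ we have $m\sim c_0\tau$ with $c_0=\int_0^\infty xe^{-x^3/6}dx$. After scaling,
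\begin{equation}\label{eqlip}
\Lambda(0,\infty,K,m)\sim\frac{m^2}{4c_0^2\,K^{2/3}}\qquad\text{as } mK^{-2/3}\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{thmmin}.}

We start on the line. Let $\nu$ be regular, with weight $\omega$ and $k=k_\nu\ge a$. Let $A\subset(0,1)$ be a Borel set with $0<|A|<1$, and let $\varepsilon>0$. The measure $\nu[\mathbf 1_A+\varepsilon]$ has a curvature bound with values in $\{0,1\}$ and mean $|A|$. Proposition \ref{propweight}, Theorem \ref{thmmain} and Lemma \ref{lemexplicit} give
$$\int_0^1(\mathbf 1_A+\varepsilon)\,\omega\ge\lambda(\nu[\mathbf 1_A+\varepsilon])\ge\frac{|A|^2}{2\pi}.$$
Hence $\int_A\omega\ge|A|^2/2\pi$. This remains true if $|A|$ is $0$ or $1$, because $\int\omega\ge1$. It follows that
\begin{equation}\label{eqmin1d}
\lambda(\nu)=a\int_0^1\omega+\int_a^\infty\Big(\int_{\{k>t\}}\omega\Big)dt\ge a+\frac1{2\pi}\int_a^\infty\nu(W''>t)^2\,dt .
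\end{equation}

Now consider $\mu$ on $\R^n$. The integral in \eqref{eqmin} equals $\cG(\mu,\rho)-a$. By Lemma \ref{lemapprox} we may thus assume that Proposition \ref{proploc} applies, and it suffices to bound $\lambda(\mu,\rho)$ from below. Let $S(t)=\mu(\rho>t)$ and $\Psi(u)=\int_a^uS(t)\,dt$, so that $\mu(\Psi(\rho))=\int_a^\infty S^2$. Given $\varepsilon>0$, we obtain a regular $\nu$ with $W''\ge a$ and $\lambda(\nu)<\lambda(\mu,\rho)+\varepsilon$, for which $\tilde S(t)=\nu(W''>t)$ satisfies
$$\int_a^\infty S\tilde S=\nu(\Psi(W''))>\int_a^\infty S^2-\varepsilon .$$
Since $\tilde S^2\ge2S\tilde S-S^2$, we get $\int_a^\infty\tilde S^2\ge\int_a^\infty S^2-2\varepsilon$. Inserting this in \eqref{eqmin1d} and letting $\varepsilon\to0$ proves \eqref{eqmin}. The model $(0,1,\infty,p)$ has $\cG=p^2$, so $2\pi$ is sharp by Lemma \ref{lemexplicit}.

For the converse, let $k$ be the non-increasing function on $(0,1)$ with the prescribed distribution, and let $J$ and $\nu=\nu[k]$ be as in Lemma \ref{lemprofile}. Then $\cG:=\cG(\nu,W'')=2\int_0^1vk\,dv$. Concavity gives $|\dot J|\le J/\min(v,1-v)$, and $J\le C\,\cI$, so $J\dot J\to0$ at both ends. Integrating by parts,
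$$\frac\cG2=-\int_0^1vJ\ddot J\,dv=\int_0^1v\dot J^2\,dv .$$
By the Cauchy-Schwarz inequality $J(v)^2=(\int_v^1\dot J)^2\le\frac\cG2\log(1/v)$, and so $\int_0^1J^2\le\cG/2$. The choice $h(v)=v$ in \eqref{eqtest} now gives $\lambda(\nu)/3\le\int J^2+\int v^2k\le\cG$. \qed

\subsection{Which means of the curvature control the Poincar\'e constant?}

The discussion in the introduction of \cite{CFG} starts from the hope of replacing $\inf\rho$ by $\mu(\rho)$. With no further information on $\rho$, one can go from the exponent $-1$ of \eqref{eqVey} to any exponent below $1/2$, and no further.

\begin{corollary}\label{cormeans}
Let $\rho$ be a curvature bound for $\mu$. For $t>0$ and $0<s<1/2$,
$$C_P(\mu)\le\frac{2\pi}{t\,\mu(\rho\ge t)^2},\qquad C_P(\mu)\le\pi\Big(\frac{1-s}{1-2s}\Big)^{\frac{1-s}s}\mu(\rho^s)^{-1/s}.$$
If $\log\rho$ is integrable, then $C_P(\mu)\le e\pi\,e^{-\mu(\log\rho)}$. For $s\ge1/2$ there is no constant $C_s$ such that $C_P(\mu)\le C_s\,\mu(\rho^s)^{-1/s}$ always holds, even for $n=1$.
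\end{corollary}

\begin{proof}
The first bound follows from $\cG\ge t\,\mu(\rho\ge t)^2$. Let $k$ be the non-increasing rearrangement of $\rho$ on $(0,1)$, so that $\cG=2\int vk$. The inequalities of H\"older and Jensen give
$$\int_0^1k^s\le\Big(\frac\cG2\Big)^s\Big(\int_0^1v^{-\frac s{1-s}}dv\Big)^{1-s},\qquad\frac\cG2\ge\exp\int_0^1\log(vk)\,dv=e^{\mu(\log\rho)-1},$$
which yield the next two bounds. Finally take $k(v)=\min(v^{-2},N^2)$. Then $\int\sqrt k=1+\log N$, whereas $1/C_P(\nu[k])\le3\,\cG=3+6\log N$. Letting $N\to\infty$ rules out $s=1/2$, and hence every larger $s$.
\end{proof}

For instance $C_P(\mu)\le8\pi/\mathrm{med}_\mu(\rho)$ and $C_P(\mu)\le4\pi\,\mu(\rho^{1/3})^{-3}$.

\begin{remark}
Since Theorem \ref{thmmain} bounds $\lambda(\mu,\rho)$, it also applies to the Wasserstein estimates of \cite{CFG}. Let $V$ be smooth and $\rho$ continuous, and let $X_t$ be the diffusion generated by $L$, with transition density $r(t,x,y)$ with respect to $\mu$. The norm of $e^{t(L-\rho)}$ on $\mathbb L^2(\mu)$ is at most $e^{-\Lambda t}$. The Markov property at time $\eta<t$ then gives
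$$\mathbb E_x\Big[e^{-\int_0^t\rho(X_s)ds}\Big]\le r(2\eta,x,x)^{1/2}\,e^{(\Lambda-a)\eta}\,e^{-\Lambda t}.$$
By \cite[(1.9)]{CFG}, the supremum over $x$ of the left hand side bounds the Lipschitz constant of the semi-group for the distance $W_1$. So one may take $\Lambda$ as the rate in \cite[Theorems 5.2 and 5.6]{CFG}. \hfill$\diamondsuit$
\end{remark}

\section{Comparing with the earlier bounds.}\label{seccompare}

Let $0<a<m<b<\infty$. By convexity of $1/t$, the best that \eqref{eqVey} gives under \eqref{eqdata} with $K=\infty$ is $1/C_P(\mu)\ge ab/(a+b-m)$. This lies strictly between \eqref{eqCFG} and the optimal bound.

\begin{proposition}
With $\varepsilon'$ as in \eqref{eqCFG} and $B=(b-a)^2/a$,
$$a+\varepsilon'<\frac{ab}{a+b-m}<\Lambda(a,b,\infty,m).$$
\end{proposition}

\begin{proof}
For the first inequality,
$$\varepsilon'\le\frac{d^2}{d+B}=\frac{ad^2}{ad+(b-a)^2}<\frac{ad^2}{ad+d(b-m)}=\frac{ab}{a+b-m}-a .$$
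For the second, note that since $a>0$ the infimum defining $\lambda(\mu_*)$ is attained at a positive continuous $g\in H^1(\mu_*)$. The Poincar\'e inequality gives
$$\Lambda\,\mu_*(g^2)=\mu_*(g'^2+\kappa g^2)\ge\Lambda\Var_{\mu_*}(g)+\mu_*(\kappa g^2).$$
Hence $\Lambda\,\mu_*(g)^2\ge\mu_*(\kappa g^2)>\mu_*(g)^2/\mu_*(1/\kappa)$, where the Cauchy-Schwarz inequality is strict because $\kappa g$ jumps at $0$. Finally $\mu_*(1/\kappa)=(a+b-m)/ab$.
\end{proof}

The gap can be arbitrarily large: as $a\to0$ the two earlier bounds tend to $0$, whereas $\Lambda(a,b,\infty,m)\ge m^2/(2\pi b)$. For $a=1$, $b=101$, $m=51$, the lower bounds on $1/C_P(\mu)$ given by \eqref{eqCFG}, \eqref{eqVey} and \eqref{eqosc} are about $1.12$, $1.98$ and $4.98$, and Lemma \ref{lemexplicit} shows that $\Lambda\ge\Lambda(0,101,\infty,51)>6.3$. In the Lipschitz case \eqref{eqCFG} gives at most $a+a^2d^2/(8K^2)$, which again tends to $0$ with $a$. In contrast $\Lambda(a,\infty,K,m)\ge\Lambda(0,\infty,K,m)>0$, see \eqref{eqlip}.

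When the whole law of $\rho$ is known, \eqref{eqVey} can be better than Theorem \ref{thmmin}, for example if $\rho$ is nearly constant. It is never better by more than a factor $4\pi$, since Jensen's inequality gives
$$\frac1{\cG(\mu,\rho)}\le\iint\max\Big(\frac1{\rho(x)},\frac1{\rho(y)}\Big)\mu(dx)\mu(dy)\le2\,\mu(1/\rho).$$
In the other direction, $2\pi/\cG$ is finite as soon as $\rho$ is not almost everywhere zero, while $\mu(1/\rho)$ may be infinite.

\begin{remark}
Two natural extensions of Theorem \ref{thmmain} are false. First, the left tail of $\mu_*$ is $\exp(-ax^2/2+O(|x|))$. By Herbst's argument its logarithmic Sobolev constant is at least the Bakry-Emery value $2/a$, so \eqref{eqdata} does not improve that constant.

Second, there is no bound if $\rho$ may take a negative value $a$. Fix $m'\in(\max(m,0),b)$ and let $W$ be even, with $W''=a$ on $[-R,R]$, $W''=m'$ outside $[-R-\delta,R+\delta]$, and $W''$ affine in between, where $\delta$ is fixed so that $W''$ is $K$-Lipschitz. As $R\to\infty$ the mass concentrates in two wells near $\pm R(1+|a|/m')$. The mean of $W''$ tends to $m'$, and the variance tends to infinity. \hfill$\diamondsuit$
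\end{remark}

\begin{remark}
Remark \ref{remPsi} and Theorem \ref{thmmin} suggest that $C_P(\mu)\le C_P(\nu[k])$ for $\rho$ with values in a compact subset of $(0,\infty)$, where $k$ is the monotone rearrangement of $\rho$. We have proved this only up to the factor $6\pi$, and we leave the exact inequality open. \hfill$\diamondsuit$
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABJ} M. Arnaudon, M. Bonnefont and A. Joulin. Intertwinings and generalized Brascamp-Lieb inequalities. \emph{Rev. Mat. Iberoam.} 34 (2018), 1021--1054.

\bibitem{Aub} E. Aubry. Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature. \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 675--695.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{BQ} D. Bakry and Z. Qian. Some new results on eigenvectors via dimension, diameter, and Ricci curvature. \emph{Adv. Math.} 155 (2000), 98--153.

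\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture. arXiv:2610.05474.

\bibitem{Bob} S. G. Bobkov. Extremal properties of half-spaces for log-concave distributions. \emph{Ann. Probab.} 24 (1996), 35--48.

\bibitem{BJ} M. Bonnefont and A. Joulin. Intertwining relations for one-dimensional diffusions and application to functional inequalities. \emph{Potential Anal.} 41 (2014), 1005--1031.

\bibitem{CFG} P. Cattiaux, M. Fathi and A. Guillin. Self-improvement of the Bakry-Emery criterion for Poincar\'e inequalities and Wasserstein contraction using variable curvature bounds. \emph{J. Math. Pures Appl.} 166 (2022), 1--29. Statement numbers refer to arXiv:2002.09221.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214 (2004), 410--427.

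\bibitem{DNS} J. Dolbeault, B. Nazaret and G. Savar\'e. On the Bakry-Emery criterion for linear diffusions and weighted porous media equations. \emph{Commun. Math. Sci.} 6 (2008), 477--494.

\bibitem{FG} M. Fradelizi and O. Gu\'edon. The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem. \emph{Discrete Comput. Geom.} 31 (2004), 327--335.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13 (1995), 541--559.

\bibitem{Kla} B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.} (2023), Paper No. 4.

\bibitem{LS} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4 (1993), 359--412.

\bibitem{Mil} E. Milman. Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition. \emph{J. Eur. Math. Soc.} 17 (2015), 1041--1078.

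\bibitem{PW} L. E. Payne and H. F. Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.} 5 (1960), 286--292.

\bibitem{RST} X. Ramos Oliv\'e, S. Seto and M. Tuerkoen. Sharp spectral gap estimates on manifolds under integral Ricci curvature bounds. arXiv:2510.27083.

\bibitem{Tal} S. D. Taliaferro. A nonlinear singular boundary value problem. \emph{Nonlinear Anal.} 3 (1979), 897--904.

\bibitem{Vey10} L. Veysseire. A harmonic mean bound for the spectral gap of the Laplacian on Riemannian manifolds. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 1319--1322.

\bibitem{Vey11} L. Veysseire. Improved spectral gap bounds on positively curved manifolds. arXiv:1105.6080.

\end{thebibliography}

\end{document}
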